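\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=23mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of hyperstability for bounded degree trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pokrovskiy showed that a graph $G$ with no copy of a large bounded degree tree $T$ is $o(|G||T|)$ edge deletions away from a graph whose components have vertex covers of order at most $3|T|$. We give a short new proof, which directly yields the asymptotically optimal bound $(1+o(1))|T|$.

The proof rests on one greedy embedding and two uses of the pigeonhole principle. The only results it quotes are the Friedman--Pippenger and K\H{o}v\'ari--S\'os--Tur\'an theorems.
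\end{abstract}

\section{Introduction}
Call a graph \emph{$H$-free} if it has no subgraph isomorphic to $H$. Two basic questions about such graphs are how many edges they can have, and what they look like. The answer to the first is the Tur\'an number $ex(n,H)$. Answers to the second are known as stability theorems, and usually apply only to graphs with nearly $ex(n,H)$ edges. For trees, the first question was the subject of a famous conjecture.

\begin{conjecture}[Erd\H{o}s, S\'os, see \cite{erdos}]
An $n$-vertex graph with more than $(d-1)n/2$ edges contains every tree with $d$ edges.
\end{conjecture}

Disjoint copies of $K_d$ show that the bound cannot be lowered. Ajtai, Koml\'os, Simonovits, and Szemer\'edi announced a proof for large $d$ in the 1990s. Dense host graphs were later treated, under restrictions on $\Delta(T)$, by Rozho\v{n}~\cite{rozhon} and by Besomi, Pavez-Sign\'e, and Stein~\cite{bps}, and then without these restrictions by Reed and Stein~\cite{reedstein}. In 2026 the whole conjecture was proved by GPT-6 Astra with a short counting argument (see~\cite{riordanscott, wood} for accounts).

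This paper is about the second question. Pokrovskiy~\cite{hyper} discovered that for bounded degree trees it has a good answer even far below the Tur\'an number, and named this phenomenon \emph{hyperstability}. A \emph{cover} of a graph is a set of vertices meeting every edge.

\begin{theorem}[Pokrovskiy, \cite{hyper}]\label{thm:original}
For every $\Delta\in\mathbb N$ and $\varepsilon>0$, the following is true once $d$ is large enough. Suppose that $T$ is a $d$-edge tree with $\Delta(T)\le\Delta$, and that $G$ is a $T$-free graph with $e(G)\ge\varepsilon d|G|$. Then we can remove at most $\varepsilon e(G)$ edges from $G$ so that every component of what remains has a cover of order at most $3d$.
\end{theorem}

The theorem reduces many tree embedding problems to their dense cases, and this is how it is applied in~\cite{hyper}. Its proof there is long. The graph is approximately decomposed into cut-dense subgraphs, which are merged into ``clumps'' while a family of regular subgraphs and a decaying connectivity parameter are tracked. The overlaps between the final clumps are handled by finding a subdivided tree in an auxiliary graph, and two further tree embedding lemmas are proved using cut-density. This gives covers of order $(2+\varepsilon)d$. A companion paper~\cite{notes} then uses Szemer\'edi's Regularity Lemma to reach $(1+\varepsilon)d$, which disjoint cliques show to be asymptotically best possible. Christoph, M\"uyesser, and Wigderson~\cite{cmw} extracted a general structure theorem from Pokrovskiy's argument and used it to prove hyperstability for long cycles. Their proof of the structure theorem closely follows his, and we know of no earlier proof of Theorem~\ref{thm:original} that avoids clumps.

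Here we give such a proof. It uses no cut-density, regular subgraphs, regularity or randomness, and it arrives at the optimal bound in one step.

\begin{theorem}\label{thm:main}
For every $\Delta\in\mathbb N$ and $\varepsilon\in(0,1]$, the following is true once $d$ is large enough. Suppose that $T$ is a $d$-edge tree with $\Delta(T)\le\Delta$, and that $G$ is a $T$-free graph on $n$ vertices. Then we can remove at most $\varepsilon dn$ edges from $G$ so that every component of what remains has a cover of order at most $(1+\varepsilon)d$.
\end{theorem}

To deduce Theorem~\ref{thm:original}, assume that $\varepsilon\le1$ and apply Theorem~\ref{thm:main} with $\varepsilon^2$ in place of $\varepsilon$. At most $\varepsilon^2dn\le\varepsilon e(G)$ edges are removed, and the covers have order at most $(1+\varepsilon)d\le 3d$. So the sharper forms in~\cite{hyper,notes} follow as well.

\section{Proof overview}
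A \emph{spot} is a graph with $O(d)$ vertices and minimum degree $\Omega(d)$. The Friedman--Pippenger Theorem shows that a $T$-free graph with $\varepsilon dn$ edges contains a spot. We apply this to the graph of \emph{removed} edges, which is also $T$-free. Thus we never have to count the edges that we remove: it is enough to keep one edge of every spot.

The covers come from a failed attempt to embed $T$ in pieces of bounded size. Let $U$ be the set of vertices used so far. The next piece fits into any large complete bipartite graph avoiding $U$, and the difficulty is to reach one. So we declare the vertices of these bipartite graphs infected, and let the infection spread to any vertex with $\gamma d$ infected neighbours, for a small constant $\gamma$. If all of $G$ is infected after a bounded number of rounds, then we can reach the bipartite graphs by following the infection backwards. This route may need vertices of $U$. To make them available, we leave a few spare vertices each time we use a complete bipartite graph, so that almost any tree vertex can later be moved out of the way. Since $G$ is $T$-free, there must be some $U$ of order at most $(1+\varepsilon)d$ for which the infection does not cover $G$ quickly (Lemma~\ref{lem:embed}).

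For this $U$, we stop the infection during a period in which few vertices of $U$ are being infected, and let $W$ be the set of survivors. Any spot meeting $W$ contains a large complete bipartite graph that was not infected at the start. That graph must meet $U$, and this produces an edge of the spot which lies inside $W$ and meets $U$ (Lemma~\ref{lem:separate}). We keep all edges that lie inside $W$ and meet $U$, and repeat the argument in $G-W$.

Several ingredients are borrowed. The use of the Friedman--Pippenger Theorem to find dense subgraphs is from~\cite{hyper}, and dense spots were already central in~\cite{hkpsss}. Cutting a tree into small pieces is standard. Steering the top of a piece through iterated robust neighbourhoods is done, inside one cut-dense graph, in the appendix of~\cite{hyper}. Our infection is bootstrap percolation~\cite{clr}, and stopping at a thin layer is the usual ball-growing argument. The new points are the reduction to one edge per spot, the infection defined relative to $U$, and the spare vertices that let us pass through $U$.

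\section{Preliminaries}
Graphs are finite and simple, and \emph{nonempty} means having at least one vertex. We write $|G|$ for the number of vertices of $G$, and $G-X$ for the graph obtained by deleting the vertices of $G$ that lie in $X$. The set $N(X)$ consists of all vertices with a neighbour in $X$, and may intersect $X$. A vertex of a rooted tree does not count as its own descendant.

\subsection{Basic results}
We quote two classical theorems.

\begin{theorem}[Friedman, Pippenger, \cite{fp}]\label{thm:fp}
Let $G$ be a nonempty graph in which every set $X$ of at most $2d$ vertices satisfies $|N(X)|\ge(\Delta+1)|X|$. Then $G$ contains every tree with $d$ edges and maximum degree at most $\Delta$.
\end{theorem}

\begin{theorem}[K\H{o}v\'ari, S\'os, Tur\'an, \cite{kst}]\label{thm:kst}
An $n$-vertex $K_{t,t}$-free graph has at most $n^{2-1/t}+tn$ edges.
\end{theorem}

We also need two standard facts.

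\begin{fact}\label{fact:mindeg}
A nonempty graph $G$ with $e(G)\ge x|G|$ has a nonempty subgraph of minimum degree at least $x$.
\end{fact}
\begin{proof}
Delete vertices of degree less than $x$ one at a time. If every vertex were deleted, then $G$ would have fewer than $x|G|$ edges.
\end{proof}

\begin{fact}\label{fact:split}
Let $\ell\in\mathbb N$, and let $T$ be a tree with $d\ge1$ edges and $\Delta(T)\le\Delta$. Then $T$ is a union of subtrees $T_1,\dots,T_m$ with $m\le d/\ell+1$ and $1\le e(T_i)\le\Delta\ell$, such that each $T_i$ with $i\ge2$ shares exactly one vertex with $T_1\cup\dots\cup T_{i-1}$.
\end{fact}
\begin{proof}
If $d\le\Delta\ell$, take $T_1=T$. Otherwise root $T$, and among the vertices with at least $\ell$ descendants let $x$ be furthest from the root. Each child of $x$ has fewer than $\ell$ descendants, so the subtree formed by $x$ and its descendants has between $\ell$ and $\Delta\ell$ edges. Make this the last subtree, delete the descendants of $x$, and use induction.
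\end{proof}

\subsection{Spots}
Fix $\Delta$, $\varepsilon$, $d$ and $T$ as in Theorem~\ref{thm:main}. The following constants depend only on $\Delta$ and $\varepsilon$:
\begin{align*}
D&=2\Delta+4, & \gamma&=\varepsilon/(4D), & s&=\lceil D/\gamma\rceil, & r&=s(s+1),\\
k&=\lceil1/\varepsilon\rceil, & b&=1+\Delta+\dots+\Delta^r, & \ell&=\lceil6kb/\gamma\rceil, & t&=2\Delta\ell.
\end{align*}
We take $d$ large enough for the following two statements to hold.
\begin{enumerate}[(D1)]
\item $1+3kb(d/\ell+1)<\gamma d$.
\item Every nonempty graph with at most $Dd$ vertices and minimum degree at least $\gamma d$ contains $K_{t,t}$.
\end{enumerate}
We can arrange (D1) because $3kb/\ell\le\gamma/2$. We can arrange (D2) by Theorem~\ref{thm:kst}, because such a graph has $n>\gamma d$ vertices and at least $\gamma n^2/(2D)$ edges.

\begin{definition}
A \emph{spot} is a nonempty graph with at most $Dd$ vertices and minimum degree at least $4\gamma d$.
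\end{definition}

\begin{lemma}\label{lem:spot}
Every nonempty $T$-free graph $F$ with $e(F)\ge\varepsilon d|F|$ contains a spot.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:mindeg}, we may assume that $\delta(F)\ge\varepsilon d$. Theorem~\ref{thm:fp} gives a set $X$ with $|X|\le2d$ and $|N(X)|<(\Delta+1)|X|$. Then $Y=X\cup N(X)$ is nonempty and $|Y|\le D|X|/2\le Dd$. The number of edges inside $Y$ is at least $\varepsilon d|X|/2\ge\varepsilon d|Y|/D=4\gamma d|Y|$, so Fact~\ref{fact:mindeg} finds a spot in $F[Y]$.
\end{proof}

\section{Infection}
Both lemmas of this section concern the following process.

\begin{definition}
Let $G$ be a graph and $U\subseteq V(G)$. Let $I_0(U)$ be the set of vertices that lie in a copy of $K_{t,t}$ in $G-U$. For $j\ge0$, set
$$I_{j+1}(U)=I_j(U)\cup\{v\in V(G): v\text{ has at least $\gamma d$ neighbours in }I_j(U)\}.$$
The \emph{rank} of a vertex $v$ is the least $j$ with $v\in I_j(U)$, if there is one.
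\end{definition}

Note that $U$ is excluded only at the start. Its vertices can be infected later, and then pass the infection on like any others.

The next definition describes an embedding in which some vertices have not yet been given their final position.

\begin{definition}
A \emph{loose embedding} of a tree $S$ in $G$ is a partition of $V(S)$ into \emph{fixed vertices} and \emph{groups} of $k$ vertices, together with sets $\varphi(x)\subseteq V(G)$ for $x\in V(S)$, such that:
\begin{enumerate}[(L1)]
\item If $x$ is fixed, then $\varphi(x)$ is a single vertex $v$, and we say that $x$ is \emph{fixed at} $v$. All members of a group receive the same set of $k+1$ vertices, called a \emph{bag}. Different parts of the partition receive disjoint sets.
\item If $xy\in E(S)$, then every vertex of $\varphi(x)$ is adjacent to every vertex of $\varphi(y)$.
\end{enumerate}
\end{definition}

A vertex of $G$ is \emph{used} if it lies in some $\varphi(x)$. At most $(1+1/k)|S|$ vertices are used. If $w$ lies in a bag, then we can \emph{release} $w$ by fixing the $k$ members of that group at the other $k$ vertices of the bag. This gives a loose embedding of $S$ which has $k$ more fixed vertices and does not use $w$. Releasing one vertex from each bag gives a copy of $S$ in $G$.

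\begin{lemma}\label{lem:embed}
Every nonempty $T$-free graph $G$ has a set $U$ of at most $(1+\varepsilon)d$ vertices with $I_r(U)\ne V(G)$.
\end{lemma}
\begin{proof}
Suppose that there is no such set. Take $T_1,\dots,T_m$ from Fact~\ref{fact:split}. Root $T_1$ at any vertex $x_1$, and for $i\ge2$ root $T_i$ at the vertex $x_i$ that it shares with the earlier subtrees. Let $S_0$ be the single vertex $x_1$, and let $S_i=T_1\cup\dots\cup T_i$. We show by induction that each $S_i$ has a loose embedding with at most $1+3kbi$ fixed vertices. By (D1), this number is less than $\gamma d$. The case $i=m$ gives a copy of $T$, which is a contradiction.

For $i=0$, fix $x_1$ anywhere. Now let $i\ge1$, take the loose embedding of $S_{i-1}$, and let $U$ be the set of vertices that it uses. As $|S_{i-1}|\le d$, we have $|U|\le(1+\varepsilon)d$. So every vertex of $G$ has rank at most $r$ with respect to $U$. We keep this $U$ and these ranks while adding $T_i$ in two stages. Parents and descendants are taken in $T_i$.

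\medskip\noindent\emph{Stage 1: descending to rank $0$.}
If $x_i$ is in a group, release a vertex of its bag, so that $x_i$ becomes fixed. Then repeat the following for as long as possible. Take an unembedded vertex $y\in V(T_i)$ whose parent is fixed at a vertex $v$ of positive rank. Choose a neighbour $w$ of $v$ which has smaller rank than $v$ and at which nothing is fixed. Release $w$ if it lies in a bag, and fix $y$ at $w$.

Let $Q$ be the set of embedded vertices of $T_i$, including $x_i$. Ranks decrease as we move away from $x_i$, so $Q$ always lies within distance $r$ of $x_i$, and $|Q|\le b$. Each vertex of $Q$ accounts for at most $k+1$ new fixed vertices. Hence there are never more than $1+3kb(i-1)+(k+1)b<\gamma d$ fixed vertices during this stage. Since $v$ has at least $\gamma d$ neighbours of smaller rank, a suitable $w$ always exists.

\medskip\noindent\emph{Stage 2: filling complete bipartite graphs.}
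Every unembedded vertex of $T_i$ is now a descendant of exactly one $z\in Q$ that is fixed at a vertex of rank $0$, and no descendant of such a $z$ has been embedded. We deal with these vertices $z$ in turn. Suppose that $z$ is fixed at $v$, and let $K$ be a copy of $K_{t,t}$ in $G-U$ containing $v$. Split the descendants at odd distance from $z$ into groups of $k$ and at most $k-1$ leftover vertices. Give each group a bag, and fix each leftover vertex, taking unused vertices from the side of $K$ opposite to $v$. Do the same for the descendants at even distance, on the side containing $v$. This preserves (L1) and (L2).

There is always room in $K$. Indeed, vertices outside $U$ are used only for $T_i-x_i$, so the two stages together need at most $(1+1/k)e(T_i)\le2\Delta\ell=t$ of them. Each side of $K$ has $t$ vertices, all outside $U$.

\medskip
We now have a loose embedding of $S_i$. The two stages created at most $(k+1)b+2(k-1)b\le3kb$ fixed vertices, which completes the induction.
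\end{proof}

The second lemma turns a slow infection into a set that can be split off from the graph.

\begin{lemma}\label{lem:separate}
Let $G$ be a graph, and let $U\subseteq V(G)$ satisfy $|U|\le2d$ and $I_r(U)\ne V(G)$. Then there is a nonempty set $W\subseteq V(G)$ such that every spot $H\subseteq G$ with a vertex in $W$ has an edge which lies inside $W$ and meets $U$.
\end{lemma}
\begin{proof}
Write $I_j$ for $I_j(U)$. The $s$ sets $I_{a+s+1}\setminus I_a$ with $a\in\{0,s+1,\dots,(s-1)(s+1)\}$ are disjoint, and $|U|\le2d\le s\gamma d$. So for one of these values of $a$, the set
$$Z=U\cap(I_{a+s+1}\setminus I_a)$$
has at most $\gamma d$ vertices. Put $W=V(G)\setminus I_{a+s}$. This is nonempty because $a+s<r$.

Let $H$ be a spot with a vertex in $W$. Since $|H|\le Dd\le s\gamma d$, there is some $j\in\{a,\dots,a+s-1\}$ for which $H$ has at most $\gamma d$ vertices in $I_{j+1}\setminus I_j$. The graph $H'=H-I_{j+1}$ is nonempty, as it contains $V(H)\cap W$. Its vertices lie outside $I_{j+1}$, so each has fewer than $\gamma d$ neighbours in $I_j$. Therefore $\delta(H')\ge4\gamma d-\gamma d-\gamma d=2\gamma d$. It follows that $H'-Z$ is nonempty and has minimum degree at least $\gamma d$. By (D2), it contains a copy of $K_{t,t}$.

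This copy is disjoint from $I_0$, so by the definition of $I_0$ it contains a vertex $u\in U$. As $u\notin I_a$ and $u\notin Z$, we have $u\notin I_{a+s+1}$. Thus $u\in W$, and $u$ has fewer than $\gamma d$ neighbours in $I_{a+s}$. But $u$ has at least $4\gamma d$ neighbours in $H$, so one of them lies in $W$.
\end{proof}

\section{Proof of theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge1$. Set $G_1=G$. As long as $G_i$ is nonempty, apply Lemma~\ref{lem:embed} to $G_i$ to get a set $U_i$ with $|U_i|\le(1+\varepsilon)d\le2d$. Then apply Lemma~\ref{lem:separate} to $G_i$ and $U_i$ to get a nonempty set $W_i$, and put $G_{i+1}=G_i-W_i$. The sets $W_1,W_2,\dots$ partition $V(G)$.

Keep an edge of $G$ if, for some $i$, it lies inside $W_i$ and meets $U_i$. Remove all other edges. Each component of the resulting graph lies inside one $W_i$ and is covered by its vertices in $U_i$, so it has a cover of order at most $(1+\varepsilon)d$.

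Let $F$ be the graph on $V(G)$ formed by the removed edges, and suppose that $e(F)\ge\varepsilon dn$. Since $F$ is $T$-free, it contains a spot $H$ by Lemma~\ref{lem:spot}. Let $i$ be the least index for which $H$ has a vertex in $W_i$. Then $H\subseteq G_i$, so by the choice of $W_i$, some edge of $H$ lies inside $W_i$ and meets $U_i$. That edge was kept, contradicting $H\subseteq F$. Hence $e(F)<\varepsilon dn$.
\end{proof}

\section{Concluding remarks}
\subsubsection*{The size of $d$}
Conditions (D1) and (D2) both hold when $d\ge(4D/\gamma)^{t+1}$. This threshold is doubly exponential in a polynomial of $\Delta/\varepsilon$. The earlier proof of the bound $(1+\varepsilon)d$ has a tower-type threshold, because of the Regularity Lemma.

\subsubsection*{High degree trees}
Pokrovskiy~\cite{hyper} asks how fast $\Delta(T)$ may grow with $d$ in Theorem~\ref{thm:original}, and suggests that linear growth might be possible. With covers of order $3d$, the statement already fails for $\Delta(T)=\lceil\sqrt d\,\rceil$.

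To see this, let $T$ be a $d$-edge tree with this maximum degree and radius $2$. Let $G$ be obtained from a cycle of length $100$ by replacing each vertex with an independent set of $q=\lfloor d/5\rfloor$ vertices, and each edge with a complete bipartite graph. A ball of radius $2$ in $G$ has $5q\le d$ vertices, so $G$ is $T$-free. Take $\varepsilon=10^{-4}$ and $d$ large, so that $e(G)=100q^2\ge\varepsilon d|G|$, and remove any set of at most $\varepsilon e(G)=q^2/100$ edges. Call a vertex \emph{good} if it loses at most $q/4$ edges. All but at most $0.08q$ vertices are good, so each good vertex retains more than $q/2$ good neighbours in both adjacent parts. Hence all the good vertices lie in one component. This component has at least $99q^2$ edges and maximum degree at most $2q$, so every cover of it has more than $49q>3d$ vertices.

\end{document}
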